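\documentclass[11pt, a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\A}{\mathbf{A}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Ga}{\mathbf{\Gamma}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\ASG}{\mathsf{ASG}}
\newcommand{\HCP}{\mathsf{HCP}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}

\numberwithin{equation}{section}

\begin{document}

\title[Supergroups and Harish-Chandra pairs]
{Algebraic supergroups and Harish-Chandra pairs,\\ one odd variable at a time}
\author{Claude}
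\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the category equivalence between split
affine supergroups and Harish-Chandra pairs over a commutative ring. The equivalence
is due to Masuoka and Shibata for $2$-torsion free rings, and to Gavarini in general.
Our proof does not use the Poincar\'e--Birkhoff--Witt theorem. It rests on one explicit
affine action and an induction on the number of odd variables.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Throughout, $\kk$ is a non-zero commutative ring, and the prefix ``super'' refers to
a grading by $\mathbb{Z}_2$.

An \emph{affine supergroup} $\G$ is a group-valued functor on commutative
superalgebras that is represented by a Hopf superalgebra $\OO(\G)$. It is
\emph{algebraic} if $\OO(\G)$ is finitely generated. Two simpler objects are attached
to $\G$, an affine group $\G_{ev}$ and a Lie superalgebra $\Lie(\G)$. The first acts
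on the second, and together they make up the \emph{Harish-Chandra pair} $\PP(\G)$.

That a Lie supergroup can be recovered from its pair goes back to Kostant
\cite{Kostant} and Koszul \cite{Koszul}. The algebraic counterpart was obtained by
Carmeli and Fioresi \cite{CF} over $\mathbb{C}$, and by Masuoka \cite{M2} over fields
of characteristic $\ne 2$. Masuoka and Shibata \cite[Theorem~4.22]{MS1} then showed
that $\PP$ is an equivalence
\[
\ASG \approx \HCP
\]
whenever $\kk$ is $2$-torsion free; the two categories are recalled in
Remark~\ref{rem:MS}. Gavarini \cite[Theorem~4.3.14]{G1} removed the restriction on
$\kk$ by equipping Lie superalgebras with a $2$-operation; see also
\cite[Theorem~A.10]{MS1}. We prove both results at once, as
Theorem~\ref{thm:equivalence}.

The difficulty lies in producing a supergroup from a pair $(G,\g)$. The pair dictates
rules for multiplying points, and one must show that these rules cause no collapse.
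The earlier proofs over rings deduce this from the Poincar\'e--Birkhoff--Witt (PBW)
decomposition $\U(\g)\simeq U(\g_0)\otimes\wedge(\g_1)$, which is established in
\cite{MS1} by Bergman's Diamond Lemma. After that the supergroup still has to be
built. This is done in \cite{MS1} inside a completed Hopf superalgebra, and in
\cite{G1} by generators and relations. The simplest treatment known to us, that of
\cite{MS2}, quotes the PBW decomposition from \cite{MS1}, forms a group of grouplike
elements in $R\otimes\U(\g)$, and glues this group to $G(R_0)$. It is carried over to
non-affine groups in \cite{MZ}.

Our proof needs no enveloping algebra. A split supergroup is determined by its points
in superalgebras $S[\theta_1,\dots,\theta_m]$, where $S$ is purely even and the
$\theta_i$ are odd variables. Adjoining one odd variable has a simple effect on points:
\begin{equation}\label{eq:intro}
\G(R[\theta]) \simeq \G(R)\ltimes(\theta R\otimes\g)_0 .
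\end{equation}
Given a pair, we define groups $\Ga(R)$ by three relations, and prove that they too
satisfy \eqref{eq:intro}. The reason is that the gauge action
$\xi\mapsto\gamma^{-1}\xi\gamma+\gamma^{-1}d\gamma$ on $(\theta R\otimes\g)_0$ can be
written down for each generator $\gamma$ in terms of the pair alone, and a few lines
show that it respects the three relations. Induction on $m$ then gives both the
representability of $\Ga$ and the isomorphism $\Ga(\PP(\G))\simeq\G$.

Several ingredients are borrowed. The presentation of $\Ga(R)$ is a shortened form of
Gavarini's \cite{G1}, and the normal form in Proposition~\ref{prop:normal} is the one
found in \cite{G1,MS2}. Testing supergroups on Grassmann algebras is standard; see
\cite{G2}. Iterating the semi-direct decomposition of a tangent group is how Bertram
\cite[Sections 23--24]{Be} analyses the higher tangent groups of a given Lie group.
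Logarithmic derivatives are used to integrate Lie algebras in the proof of Lie's third
theorem by Duistermaat and Kolk \cite{DK}. What we believe to be new is the use of the
gauge action in place of the PBW theorem, together with the resulting induction.

Section~\ref{sec:preliminaries} contains the definitions and the functor $\PP$.
In Section~\ref{sec:functor} we prove \eqref{eq:intro} for $\Ga$, and in
Section~\ref{sec:equivalence} we deduce the equivalence. The appendix, on which
nothing else depends, identifies $\Ga$ with the quasi-inverse given in \cite{MS1}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{}\label{subsec:Yoneda}
Tensor products and $\Hom$ are taken over $\kk$. A superalgebra $R$ is
\emph{commutative} if $R_0$ is central and $a^2=0$ for all $a\in R_1$. The letter $S$
always denotes a purely even commutative algebra. We write
$R[\theta]=R\oplus\theta R$ for $R$ with an odd variable adjoined.

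Let $\Gr$ be the category of the superalgebras isomorphic to some
$S[\theta_1,\dots,\theta_m]$, $m\ge0$, with \emph{all} superalgebra maps as morphisms.
It contains $\kk$ and is closed under $\otimes$. Hence, by Yoneda's Lemma, a
representable group-valued functor on $\Gr$ is the same thing as an affine supergroup
$\G$ with $\OO(\G)\in\Gr$, and likewise for morphisms.

Let $\G$ be an affine supergroup, and let $\A=\OO(\G)$ have counit $\varepsilon$ and
augmentation ideal $\A^+$. The Hopf algebra $C=\A/(\A_1)$ represents the affine group
$\G_{ev}$, and $\G_{ev}(R_0)=\G(R_0)\subset\G(R)$. The cotangent supermodule
$\A^+/(\A^+)^2$ has even part $C^+/(C^+)^2$ and odd part $W=\A_1/\A_0^+\A_1$.

\begin{definition}\label{def:ASG}
$\ASG'$ is the category of the affine supergroups $\G$ for which $C^+/(C^+)^2$ is
finitely generated projective, $W$ is finitely generated free, and $\A$ is
\emph{split}, meaning that $\A\simeq C\otimes\wedge(W)$ as left $C$-comodule
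superalgebras.
\end{definition}

In particular, $\OO(\G)\in\Gr$ for $\G\in\ASG'$.

\subsection{}\label{subsec:Lie}
A \emph{Lie superalgebra} $\g$ has a super-skew-symmetric bracket that satisfies the
super-Jacobi identity, $[x,x]=0$ for $x\in\g_0$, and $[[v,v],v]=0$ for $v\in\g_1$.
A \emph{$2$-operation} \cite{G1} on $\g$ is a map $q:\g_1\to\g_0$ such that
\begin{equation}\label{eq:q1}
q(cv)=c^2q(v),\quad q(v+w)=q(v)+[v,w]+q(w),\quad [z,q(v)]=[[z,v],v]
\end{equation}
for $c\in\kk$, $v,w\in\g_1$, $z\in\g$. It follows that
\begin{equation}\label{eq:q2}
[v,v]=2q(v),\qquad [v,q(v)]=0 .
\end{equation}
If $\g_1$ has a basis $v_1,\dots,v_n$, we extend $q$ to $S\otimes\g_1$ by
\[
q\Big(\sum_i c_iv_i\Big)=\sum_i c_i^2\,q(v_i)+\sum_{i<j}c_ic_j\,[v_i,v_j].
\]
This is the only extension satisfying the first two identities of \eqref{eq:q1}.
The remaining identities of \eqref{eq:q1} and \eqref{eq:q2} persist, as one sees by
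comparing coefficients of the monomials in the $c_i$. In $[v,q(v)]$, for example, the
coefficient of $c_i^2c_j$ $(i\ne j)$ vanishes by the third identity of \eqref{eq:q1},
and that of $c_ic_jc_l$ $(i<j<l)$ by the Jacobi identity.

Our Lie superalgebras will be projective over $\kk$. For a commutative superalgebra
$R$ and a super-ideal $M\subset R$ we put
\[
\g(M)=(M_0\otimes\g_0)\oplus(M_1\otimes\g_1)\ \subset\ R\otimes\g .
\]
We write $az$ for $a\otimes z$, and extend the bracket to $R\otimes\g$ \emph{without
signs}: $[az,bz']=ab\,[z,z']$.

\subsection{}\label{subsec:points}
Let $\G$ be an affine supergroup, possibly an ordinary affine group, such that
$\A^+/(\A^+)^2$ is finitely generated projective. The group $\G(R)$ sits in the
associative algebra $\Hom(\A,R)$, which has product
$(\phi\psi)(h)=\phi(h_{(1)})\psi(h_{(2)})$ and identity $1=\varepsilon$. This is the
sign convention of \cite{MS1}. It gives $(a\phi)(b\psi)=ab\,\phi\psi$ for $a,b\in R$
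and $\phi,\psi\in\A^*=\Hom(\A,\kk)$.

Put $\g=\Lie(\G)=(\A^+/(\A^+)^2)^*$. Then $R\otimes\g\subset\Hom(\A,R)$ consists of
the maps $\xi$ with $\xi(hh')=\xi(h)\varepsilon(h')+\varepsilon(h)\xi(h')$, and
$\g(R)$ consists of those which preserve parity. Hence, for a super-ideal $M$ with
$M^2=0$, the kernel of $\G(R)\to\G(R/M)$ is the group $1+\g(M)\simeq(\g(M),+)$.
In particular,
\begin{equation}\label{eq:tangent}
\G(R[\theta])=\G(R)\ltimes\big(1+\g(\theta R)\big).
\end{equation}

\subsection{}\label{subsec:HCP}
Let $G$ be an affine group with $\OO(G)^+/(\OO(G)^+)^2$ finitely generated projective.
It acts on $\Lie(G)$ from the right by $x^g=g^{-1}xg$.

\begin{definition}\label{def:HCP}
A \emph{Harish-Chandra pair} $(G,\g)$ consists of such a $G$, a Lie superalgebra $\g$
with $2$-operation $q$ such that $\g_0=\Lie(G)$ and $\g_1$ is finitely generated free,
and a right $G$-module structure $v\mapsto v^g$ on $\g_1$. We require:
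\begin{itemize}
\item[(H1)] the induced right action of $x\in\g_0$ on $\g_1$ is $v\mapsto[v,x]$;
\item[(H2)] $q(v^g)=q(v)^g$ for all $S$, $v\in S\otimes\g_1$ and $g\in G(S)$.
\end{itemize}
A morphism $(\alpha,\beta)$ consists of a morphism $\alpha$ of affine groups and a
Lie superalgebra map $\beta$ that extends $\Lie(\alpha)$, commutes with $q$, and
satisfies $\beta(v^g)=\beta(v)^{\alpha(g)}$. We denote the resulting category by
$\HCP'$.
\end{definition}

If $N\subset S$ is an ideal with $N^2=0$, then
\begin{equation}\label{eq:inf}
z^{1+y}=z+[z,y],\qquad z\in S\otimes\g,\ y\in N\otimes\g_0 .
\end{equation}
For odd $z$ this is (H1), and for even $z$ it is the expansion of $(1-y)z(1+y)$.
Moreover, $G$ preserves the bracket. On $\g_1\times\g_1$ this is the polarization of
(H2). On $\g\times\g_0$ it follows by applying \eqref{eq:inf} to
$(1+\epsilon x)g=g(1+\epsilon x^g)$, where $\epsilon$ is an even square-zero variable.

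\begin{lemma}\label{lem:P}
Let $\G\in\ASG'$. The super-commutator, the square $q(v)=v^2$ and the conjugation
$z^g=g^{-1}zg$ make $\PP(\G)=(\G_{ev},\Lie(\G))$ into a Harish-Chandra pair.
This defines a functor $\PP:\ASG'\to\HCP'$.
\end{lemma}

\begin{proof}
Let $\g=\Lie(\G)$. By Section~\ref{subsec:Yoneda}, $\g_0=\Lie(\G_{ev})$ and
$\g_1=W^*$. Let $z,z'\in\g$ be homogeneous, let $a,b$ be independent square-zero
variables of the same parities as $z,z'$, and let $g\in\G_{ev}(S)$. Then
\begin{align*}
(1+az)(1+bz')&=(1+bz')(1+az)(1+ab\,[z,z']),\\
(1+az)(1+bz)&=(1+(a+b)z)(1+ab\,z^2)\qquad\text{if $z$ and $b$ are odd},\\
(1+az)\,g&=g\,(1+a\,g^{-1}zg).
\end{align*}
In each line all factors but the last are points of $\G$, so the last is a point too.
Hence $[z,z']\in\g$, $z^2\in\g_0$ for odd $z$, and $g^{-1}zg\in S\otimes\g$.
All the axioms are now identities in the associative algebras $\Hom(\A,S)$.
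Functoriality is clear.
\end{proof}

\begin{rem}\label{rem:MS}
$\ASG'$ and $\HCP'$ are the categories of \cite[Theorem~A.10]{MS1}. Suppose now that
$\kk$ is $2$-torsion free. The category $\ASG$ of \cite{MS1} is the full subcategory
of $\ASG'$ on which $\OO(\G_{ev})$ is finitely generated and flat. (The condition
$a^2=0$ is not imposed there, but a split Hopf superalgebra satisfies it anyway.)

Likewise, $\HCP$ is the full subcategory of $\HCP'$ on which $\OO(G)$ is finitely
generated and flat. Indeed, in place of $q$ and (H2), \cite{MS1} requires that $[v,v]$
be divisible by $2$ for $v\in\g_1$, and that the bracket on $\g_1$ be $G$-equivariant.
Then $q(v)=\frac12[v,v]$ is the only candidate for a $2$-operation. The identities
\eqref{eq:q1}, (H2) and compatibility with morphisms hold after doubling, and so they
hold, since flat modules have no $2$-torsion. For (H2) it suffices here to take the
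universal $g$ and $v$, for which $S$ is a polynomial algebra over $\OO(G)$ and hence
flat.
\end{rem}

\section{The group functor of a Harish-Chandra pair}\label{sec:functor}

\subsection{}\label{subsec:presentation}
Fix $(G,\g)\in\HCP'$, and write $V=\g_1$.

\begin{definition}\label{def:Gamma}
For $R\in\Gr$, let $\Ga(R)$ be the free product of $G(R_0)$ and the free group on
symbols $e(a,v)$, where $a\in R_1$ and $v\in R_0\otimes V$, modulo the relations
\begin{itemize}
\item[(R1)] $e(a,v+w)=e(a,v)\,e(a,w)$\quad and\quad $e(ca,v)=e(a,cv)$,
\item[(R2)] $e(a,v)\,e(b,v)=e(a+b,v)\,\big(1+ab\,q(v)\big)$,
\item[(R3)] $e(a,v)\,g=g\,e(a,v^g)$.
\end{itemize}
Here $c\in R_0$ and $g\in G(R_0)$. Note that $1+ab\,q(v)\in G(R_0)$, since $(ab)^2=0$.
\end{definition}

The group $\Ga(R)$ is functorial in $R$ and in $(G,\g)$. By (R1) we have
$e(a,0)=e(0,v)=1$, whence $\Ga(S)=G(S)$ for purely even $S$.

\begin{lemma}\label{lem:pi}
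If $(G,\g)=\PP(\G)$, then $g\mapsto g$ and $e(a,v)\mapsto1+av$ define group maps
$\pi_R:\Ga(R)\to\G(R)$, natural in $R$ and $\G$.
\end{lemma}

\begin{proof}
Multiply out (R1)--(R3) in $\Hom(\OO(\G),R)$, using $a^2=b^2=0$.
\end{proof}

\subsection{}\label{subsec:action}
For the rest of this section fix $R\in\Gr$, and put
\[
R'=R[\theta],\qquad M=\theta R .
\]
A bar denotes the result of setting $\theta=0$, and $dr=r-\bar r$ for $r\in R'$ or
$r\in R'\otimes\g$. Since $M^2=0$, the map $d:R'\to M$ is a parity-preserving
derivation. By Section~\ref{subsec:points}, each $g\in G(R'_0)$ has the form
\[
g=\bar g\,(1+\delta g)
\]
for a unique $\delta g\in M_0\otimes\g_0$. The group $G(R'_0)$ acts $R'$-linearly on
$R'\otimes\g$, and $g$ and $\bar g$ act alike on $\g(M)$. We have
\begin{align}
\delta(gg')&=(\delta g)^{g'}+\delta g', && g,g'\in G(R'_0),\label{eq:d1}\\
d(x^g)&=(dx)^g+[x^g,\delta g], && x\in R'\otimes\g,\label{eq:d2}\\
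d(q(v))&=[dv,v], && v\in R'_0\otimes V,\label{eq:d3}\\
\delta(1+y)&=dy, && y\in ab\,R'_0\otimes\g_0,\ a,b\in R'_1.\label{eq:d4}
\end{align}
The first formula is immediate. The second follows from
$x^g=x^{\bar g}+[x^{\bar g},\delta g]$, which is \eqref{eq:inf}, and the third from
\eqref{eq:q1} applied to $v=\bar v+dv$. For the fourth, the coefficients of $dy$ lie
in $aM+bM$, which is annihilated by $\bar a\bar b$; thus $1+y=(1+\bar y)(1+dy)$.

In an actual supergroup, $\xi\mapsto\gamma^{-1}\xi\gamma+\gamma^{-1}d\gamma$ is a
right action on $\g(M)$. Writing it out for $\gamma=g$ and $\gamma=1+av$ suggests the
following formulas, which make sense for any pair.

\begin{prop}\label{prop:action}
There is a right action of $\Ga(R')$ on the set $\g(M)$ such that
\[
\xi\cdot g=\xi^g+\delta g,\qquad
\xi\cdot e(a,v)=\xi+[\xi,av]+d(av)-a\,da\;q(v).
\]
\end{prop}

\begin{proof}
By \eqref{eq:d1}, the first formula is an action of $G(R'_0)$. It remains to check
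(R1)--(R3). Since $e(a,0)$ acts as the identity, (R1) will also show that each
$e(a,v)$ acts bijectively. We use freely that a term vanishes if it contains the same
odd element of $R'$ twice.

(R1) The second relation holds because $ca\,d(ca)=c^2a\,da$. For the first, we have
$[\xi\cdot e(a,v),aw]=[\xi,aw]-a\,da\,[v,w]$. Hence $e(a,v)e(a,w)$ sends $\xi$ to
\[
\xi+[\xi,a(v+w)]+d(a(v+w))-a\,da\,\big(q(v)+[v,w]+q(w)\big),
\]
which is $\xi\cdot e(a,v+w)$ by \eqref{eq:q1}.

(R2) Put $s=a+b$ and $u=q(v)$. By \eqref{eq:q1}, \eqref{eq:q2} and \eqref{eq:d3},
\begin{align*}
[\xi\cdot e(a,v),\,bv]&=[\xi,bv]+[\xi,ab\,u]+2\,(da)\,b\,u+ab\,du,\\
[\xi\cdot e(s,v),\,ab\,u]&=[\xi,ab\,u];
\end{align*}
the second line uses $s\,ab=0$ and $[v,u]=0$. By \eqref{eq:inf} and \eqref{eq:d4},
the element $1+ab\,u$ acts by $\zeta\mapsto\zeta+[\zeta,ab\,u]+d(ab\,u)$. So each side
of (R2) sends $\xi$ to
\[
\xi+[\xi,sv]+d(sv)+[\xi,ab\,u]+ab\,du+\lambda u,
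\]
with $\lambda=2\,(da)\,b-a\,da-b\,db$ on the left, and $\lambda=d(ab)-s\,ds$ on the
right. These two values agree, since $b\,da=-(da)\,b$.

(R3) Put $x=av$. Since $g$ preserves the bracket and $q$, the element $e(a,v)\,g$
sends $\xi$ to
\[
\xi^g+\delta g+[\xi^g,x^g]+(dx)^g-a\,da\;q(v^g).
\]
The element $g\,e(a,v^g)$ gives the same expression with $(dx)^g$ replaced by
$[\delta g,x^g]+d(x^g)$. The two agree by \eqref{eq:d2}.
\end{proof}

\subsection{}\label{subsec:decomposition}
We regard $\Ga(R)$ as a subgroup of $\Ga(R')$, with retraction
$\gamma\mapsto\bar\gamma$. Each element of $\g(M)$ is uniquely of the form
$y+\theta w$ with $y\in M_0\otimes\g_0$ and $w\in R_0\otimes V$. Define
\[
t:\g(M)\to\Ga(R'),\qquad t(y+\theta w)=(1+y)\,e(\theta,w).
\]

\begin{prop}\label{prop:tangent}
The map $\Ga(R)\times\g(M)\to\Ga(R')$, $(\gamma,\xi)\mapsto\gamma\,t(\xi)$, is a
bijection. Its inverse is $\gamma'\mapsto(\bar\gamma',\,0\cdot\gamma')$.
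\end{prop}

\begin{proof}
We have $\overline{t(\xi)}=1$. The formulas of Proposition~\ref{prop:action} show that
$\Ga(R)$ fixes $0$ and that $0\cdot t(\xi)=\xi$. So the second map is a left inverse
of the first, and it remains to prove that $\Ga(R')=\Ga(R)\,T$, where $T=t(\g(M))$.

By (R1), $e(\theta,w)$ is additive in $w\in R'_0\otimes V$ and is trivial for
$w\in M_0\otimes V$. By (R3) and \eqref{eq:inf} it therefore commutes with $1+y$ for
$y\in M_0\otimes\g_0$. Hence $T$ is a subgroup. By (R1) it contains $e(a,v)$ whenever
$a\in M_1$ or $v\in M_0\otimes V$.

We claim that $T$ is normal. It is normalized by $G(R'_0)$, by (R3). It is normalized
by $e(a,v)$ because
\begin{align*}
e(a,v)\,(1+y)&=(1+y)\,e(a,v)\,e(a,[v,y]),\\
e(a,v)\,e(\theta,w)&=e(\theta,w)\,e(a,v)\,(1+a\theta\,[v,w]),
\end{align*}
where the last factors lie in $T$. The first identity follows from (R3),
\eqref{eq:inf} and (R1). It shows that the elements $1+a\theta x$, with
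$x\in R'_0\otimes\g_0$, commute with all $e(a,-)$, as they do with all $e(\theta,-)$.
Now write (R2) for $e(a,w+v)\,e(\theta,w+v)$ and expand it by (R1) and (R2):
\[
e(a,w)\,e(a,v)\,e(\theta,w)\,e(\theta,v)
=e(a,w)\,e(\theta,w)\,e(a,v)\,e(\theta,v)\,(1+a\theta\,[v,w]).
\]
Cancelling $e(a,w)$ and $e(\theta,v)$ gives the second identity.

Modulo $T$ we have $g\equiv\bar g$, and
$e(a,v)\equiv e(a,\bar v)\equiv e(\bar a,\bar v)$ by (R1) and (R2). Thus every
generator of $\Ga(R')$ lies in the subgroup $\Ga(R)\,T$.
\end{proof}

\section{The category equivalence}\label{sec:equivalence}

\subsection{}\label{subsec:representability}
Keep $(G,\g)\in\HCP'$, put $C=\OO(G)$, and choose a basis $v_1,\dots,v_n$ of $V$.

\begin{prop}\label{prop:normal}
For every $R\in\Gr$, the map
\[
\Phi_R:G(R_0)\times(R_1)^n\to\Ga(R),\qquad
(g,a_1,\dots,a_n)\mapsto g\,e(a_1,v_1)\cdots e(a_n,v_n)
\]
is a bijection.
\end{prop}

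\begin{proof}
This is clear for purely even $R$. Assume it for $R$, and let $R'=R[\theta]$ and
$M=\theta R$. Fix $(g,a)\in G(R_0)\times(R_1)^n$. The elements of
$G(R'_0)\times(R'_1)^n$ which lie over it are the $(g(1+y),a+m)$, and they are
parametrized by $\xi=y+\sum_i m_iv_i\in\g(M)$. By Proposition~\ref{prop:tangent} it
suffices to show that
\[
F:\g(M)\to\g(M),\qquad F(\xi)=0\cdot\Phi_{R'}(g(1+y),a+m)
\]
is bijective. By Proposition~\ref{prop:action} we have $F(\xi)=\xi_n$, where
\[
\xi_0=y,\qquad
\xi_i=\xi_{i-1}+m_iv_i+[\xi_{i-1},a_iv_i]-a_im_i\,q(v_i).
\]
So $F$ is additive, and $F-\mathrm{id}$ maps $\g(I^jM)$ into $\g(I^{j+1}M)$, where $I$
is the ideal generated by $a_1,\dots,a_n$. Since $I^{n+1}=0$, the map $F-\mathrm{id}$
is nilpotent, and $F$ is bijective.
\end{proof}

Thus $\Ga$ is represented on $\Gr$ by $C[\tau_1,\dots,\tau_n]$, with odd variables
$\tau_i$. By Section~\ref{subsec:Yoneda} it is an affine supergroup $\Ga(G,\g)$, which
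depends functorially on the pair.

\begin{prop}\label{prop:PG}
$\Ga=\Ga(G,\g)$ belongs to $\ASG'$, and $\PP(\Ga)\simeq(G,\g)$ naturally.
\end{prop}

\begin{proof}
We have $\Ga_{ev}=G$. The identity element is $\Phi(1,0)$, so the $\tau_i$ give a
basis of $W$. The equation $g'\,\Phi(g,a)=\Phi(g'g,a)$ says that $C$ coacts on
$\OO(\Ga)=C\otimes\wedge(W)$ through the first factor. Hence $\Ga\in\ASG'$.

Identify $\Lie(\Ga)_1=W^*$ with $V$ so that $(v_i)$ is dual to $(\tau_i)$. For
$v=\sum_i c_iv_i$, relation (R1) gives $e(a,v)=\Phi(1,c_1a,\dots,c_na)$. Since
$a^2=0$, this means that
\[
e(a,v)=1+av .
\]
This equation characterizes the identification, which is therefore natural. By
Lemma~\ref{lem:pi}, the points $1+av$ now satisfy (R2) and (R3) both for the given
$2$-operation and $G$-action and for those of $\PP(\Ga)$. Take $R=\kk[a,b]$ in (R2)
and $R=S[a]$ in (R3), with $a,b$ odd variables. We find that the two $2$-operations
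coincide, and that the two actions coincide. Then so do the brackets, by \eqref{eq:q1}
and (H1).
\end{proof}

\subsection{}\label{subsec:main}
We turn to the other composite.

\begin{prop}\label{prop:GP}
For $\G\in\ASG'$, the natural map $\pi:\Ga(\PP(\G))\to\G$ of Lemma~\ref{lem:pi} is an
isomorphism.
\end{prop}

\begin{proof}
For purely even $R$, the map $\pi_R$ is the identity. In general,
\[
\pi_{R[\theta]}(\gamma\,t(\xi))=\pi_R(\gamma)\,(1+\xi).
\]
By Proposition~\ref{prop:tangent} and \eqref{eq:tangent}, bijectivity passes from
$\pi_R$ to $\pi_{R[\theta]}$. So $\pi_R$ is bijective for all $R\in\Gr$. As both
supergroups are represented by objects of $\Gr$, the map $\pi$ is an isomorphism.
\end{proof}

\begin{theorem}[Masuoka--Shibata, Gavarini]\label{thm:equivalence}
Over any non-zero commutative ring $\kk$, the functors $\PP:\ASG'\to\HCP'$ and
$\Ga:\HCP'\to\ASG'$ are mutually quasi-inverse equivalences. If $\kk$ is $2$-torsion
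free, they restrict to an equivalence $\ASG\approx\HCP$.
\end{theorem}

\begin{proof}
The first assertion combines Propositions~\ref{prop:PG} and \ref{prop:GP}.
By Remark~\ref{rem:MS}, the full subcategories $\ASG$ and $\HCP$ are defined by the
same conditions on the underlying affine group, and both functors preserve that group.
\end{proof}

\begin{rem}
Splitting is part of the definition of $\ASG$, here as in \cite{MS1}. Over a field of
characteristic $\ne2$, every commutative Hopf superalgebra is split by
\cite[Theorem~4.5]{M1}, so that $\ASG$ then consists of all algebraic supergroups.
That result was not used above.
\end{rem}

\appendix
\section{Comparison with Koszul's construction}\label{sec:Koszul}

Theorem~4.22 of \cite{MS1} also names a particular quasi-inverse of $\PP$, modelled on
\cite{Koszul}. We check that it is isomorphic to $\Ga$, again without the PBW theorem.

Let $(G,\g)\in\HCP'$ and $C=\OO(G)$. Let $\U$ be the Hopf superalgebra generated by
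$\g$, as primitive elements, subject to $zz'-(-1)^{|z||z'|}z'z=[z,z']$ and $v^2=q(v)$.
The action of $G$ on $\g$ extends to $\U$. The enveloping algebra $J=U(\g_0)$ acts on
$\U$ by left multiplication, and on $C$ by $xc=c_{(1)}\,x(c_{(2)})$. The Hopf
superalgebra which \cite{MS1} assigns to the pair is $\Hom_J(\U,C)$, with product and
coproduct given by
\begin{equation}\label{eq:Koszul}
\begin{aligned}
(ff')(u)&=f(u_{(1)})\,f'(u_{(2)}),\\
\big\langle(g,g'),\,\Delta(f)(u\otimes u')\big\rangle
&=\big\langle gg',\,f(u^{g'}u')\big\rangle,
\end{aligned}
\end{equation}
where $u,u'\in\U$ and $g,g'\in G(S)$; see \cite[Proposition~4.11]{MS1}.

Put $\A=\OO(\Ga(G,\g))=C[\tau_1,\dots,\tau_n]$, and let $p:\A\to C$ be the quotient
map. By Proposition~\ref{prop:PG}, the inclusion $\g\subset\A^*$ extends to an algebra
map $\U\to\A^*$. We can therefore define
\[
\eta:\A\to\Hom_J(\U,C),\qquad \eta(h)(u)=p(h_{(1)})\,u(h_{(2)}).
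\]

\begin{prop}
The map $\eta$ is a natural bijection, and it carries the product and coproduct of
$\A$ to \eqref{eq:Koszul}.
\end{prop}

\begin{proof}
For $K=\{i_1<\dots<i_r\}\subset\{1,\dots,n\}$ put $v_K=v_{i_1}\cdots v_{i_r}$ and
$\tau_K=\tau_{i_1}\cdots\tau_{i_r}$. The identity map of $\A$, viewed as an
$\A$-point, is $p\,(1+\tau_1v_1)\cdots(1+\tau_nv_n)$. Expanding this product gives
\[
h=\sum_K\tau_K\;\eta(h)(v_K),\qquad h\in\A .
\]
So $\eta$, followed by evaluation at the $v_K$, is a bijection $\A\to C^{2^n}$.
The evaluation is injective, because the defining relations of $\U$ show that the
$v_K$ generate it as a left $J$-module. Hence $\eta$ is bijective. It is clearly
natural.

The product formula follows from the rule $u(hh')=u_{(1)}(h)\,u_{(2)}(h')$, which
holds for $u\in\g$ and extends to products by induction on their length. Finally,
$\langle g,\eta(h)(u)\rangle=(gu)(h)$, so the coproduct formula is the identity
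$(gu)(g'u')=gg'\,u^{g'}u'$ in $\Hom(\A,S)$.
\end{proof}

\end{document}
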